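\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[The regularity radius of the hyperbolic plane]{The regularity radius of Delone sets in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regularity radius is the least radius at which congruence of all the clusters of a Delone set, with covering radius at most $R$, forces its symmetry group to be transitive. We show that in the hyperbolic plane this radius is $R^2/\ln 2+O(R)$. As a consequence, no fixed number of pairwise congruent coronas forces a tiling of the hyperbolic plane by convex polygons to be isohedral. In hyperbolic space of any dimension we give an upper bound that is quadratic in $R$ and independent of the packing radius.
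\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH^d$ is hyperbolic space of dimension $d\geqslant 2$ and curvature $-1$, and $B(x,t)$ is the closed ball with centre $x$ and radius $t$. A subset $X$ of $\HH^d$ is a \emph{Delone set} with \emph{covering radius at most $R$} if the distances between distinct points of $X$ have a positive lower bound and every ball of radius $R$ meets $X$. The \emph{$t$-cluster} at $x\in X$ is $X\cap B(x,t)$. We call $X$ \emph{$t$-isometric} if, for all $x,y\in X$, some isometry takes $x$ to $y$ and the $t$-cluster at $x$ onto the $t$-cluster at $y$. We call $X$ \emph{regular} if its symmetry group is transitive on $X$. The \emph{regularity radius} $\rho_d(R)$ is the infimum of the numbers $t$ such that every $t$-isometric Delone set in $\HH^d$ with covering radius at most $R$ is regular. The same definitions apply in the other spaces of constant curvature, and finding the regularity radius is the basic problem of the local theory of regular systems.

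That theory begins with the local criterion of Delone, Dolbilin, Shtogrin and Galiulin \cite{DDSG}. The symmetry groups of the clusters at a point form a descending chain. If the clusters of radius $t+2R$ are congruent and the chain is constant between $t$ and $t+2R$, then $X$ is regular. The difficulty is to decide for how long the chain can keep descending. In the Euclidean plane the regularity radius is $4R$ (see \cite{Dolbilin}), and in Euclidean $3$-space it is at most $10R$ \cite{DGLSS}. In Euclidean $d$-space it is at least $2dR$ \cite{Baburin}; upper bounds and conjectures for general $d$ are given in \cite{DGSS}. By scaling, the Euclidean regularity radius is proportional to $R$. Hyperbolic space has no scaling, and to our knowledge the order of growth of $\rho_d(R)$ has not been determined for any $d$.

There is a parallel problem for tilings. The $0$th corona of a tile is the tile itself, and its $j$th corona consists of the tiles that meet a tile of its $(j-1)$st corona. Congruences of coronas are required to match the central tiles. A tiling is \emph{isohedral} if its symmetry group is transitive on tiles. Schattschneider and Dolbilin \cite{SD} proved that, for edge-to-edge tilings of the Euclidean plane by convex polygons, congruence of the first coronas implies isohedrality. The tilings of B\"or\"oczky \cite{Boroczky} show that one corona is not enough in the hyperbolic plane (see \cite{DF}). The local theorem for tilings \cite{DS} shows that $O(\log n)$ coronas are enough for $n$-gons. These results leave open whether some fixed number of coronas suffices in $\HH^2$.

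In this article we settle both problems for the hyperbolic plane, the first one asymptotically.

\begin{theorem}
\label{thm: main}
As $R\to\infty$ we have
$$\rho_2(R)=\frac{R^2}{\ln 2}+O(R).$$
Moreover $\rho_2(R)\leqslant R^2/\ln 2+9R+8$ for every $R>0$.
\end{theorem}

\begin{corollary}
\label{cor: tilings}
For every $j\geqslant 1$ there is an edge-to-edge tiling of $\HH^2$ by congruent compact convex polygons, with at most $2^{O(j)}$ sides, whose $j$th coronas are pairwise congruent and whose symmetry group has exactly two orbits on tiles.
\end{corollary}

In higher dimensions we obtain an upper bound of the same order, but no matching lower bound.

\begin{theorem}
\label{thm: all d}
For each $d\geqslant 2$ there is a constant $C_d$ such that $\rho_d(R)\leqslant C_dR^2$ for all $R\geqslant 1$.
\end{theorem}

The upper bound in Theorem~\ref{thm: main} depends on a sharpening of the local criterion: while the clusters have $M$-fold rotational symmetry, the step $2R$ may be replaced by about $2R-2\ln M$. For the lower bound we construct sets in which the chain descends as slowly as this allows. The faces of a regular tiling carry hidden binary strings, of which one digit is made visible by a small deformation. A difference in the $j$th digit can be passed down to the $(j-1)$st only at certain faces, and the faces for consecutive values of $j$ are at least $2j\ln 2-O(1)$ apart. Two classical ideas are also used. Our bound on the order of a rotation is the nearest neighbour argument for the crystallographic restriction, which Shtogrin applied to Euclidean clusters (see \cite{DGLSS}). The proof of Theorem~\ref{thm: all d} localises the commutator argument in Frobenius' proof of Bieberbach's theorem \cite{Frobenius}.

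Section 2 contains the local criterion and a lemma on hyperplanes. The upper bounds are proved in Section 3. Section 4 gives the construction, which completes the proof of Theorem~\ref{thm: main} and yields Corollary~\ref{cor: tilings}.

\section{Preliminaries}

In this section and the next, $X$ is a Delone set in $\HH^d$ with covering radius at most $R$. An isometry $g$ \emph{respects $X$ on} a set $B$ if, for all $z\in B$, we have $z\in X$ if and only if $gz\in X$. So $X$ is $t$-isometric when, for all $x,y\in X$, some isometry takes $x$ to $y$ and respects $X$ on $B(x,t)$. For $x\in X$, let $S_x(t)$ be the group of isometries that fix $x$ and respect $X$ on $B(x,t)$. If $X$ is $t$-isometric and $x,y\in X$, then a single isometry conjugates $S_x(t')$ to $S_y(t')$ for all $t'\leqslant t$.

The balls $B(x,R)$ with $x\in X$ form a locally finite closed cover of a connected space. Hence any two points of $X$ are joined by a sequence of points of $X$ with consecutive distances at most $2R$.

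The next lemma is the criterion of \cite{DDSG}, stated in the form that its proof gives.

\begin{lemma}[Local criterion]
\label{lem: criterion}
Let $0\leqslant t\leqslant t'$. Suppose that $X$ is $t'$-isometric, that $S_x(t)=S_x(t')$ for some $x\in X$, and that the following holds.
\begin{itemize}
\item[$(*)$] If $y,z\in X$ and $\dist(y,z)\leqslant 2R$, then every isometry that respects $X$ on $B(y,t')$ respects $X$ on $B(z,t)$.
\end{itemize}
Then $X$ is regular. Condition $(*)$ always holds when $t'\geqslant t+2R$.
\end{lemma}

\begin{proof}
Suppose that $g$ respects $X$ on $B(y,t')$, where $y\in X$, and let $z\in X\cap B(y,2R)$. Then $g$ respects $X$ on $B(z,t)$, and in particular $gz\in X$. Choose $g'$ that takes $z$ to $gz$ and respects $X$ on $B(z,t')$. Then $g'^{-1}g\in S_z(t)=S_z(t')$, so $g$ respects $X$ on $B(z,t')$. By induction this holds for every $z\in X$, and so $gX\subseteq X$. The same argument applies to $g^{-1}$. Thus every congruence of $t'$-clusters is a symmetry of $X$, and $X$ is regular. The last statement follows from the triangle inequality.
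\end{proof}

\begin{lemma}
\label{lem: hyperplanes}
There is a constant $\kappa=\kappa(d)>0$ such that no ball of radius $2R+\kappa$ meets $X$ in a set that is covered by $d$ hyperplanes. In particular, only the identity fixes $X\cap B(x,2R+\kappa)$ pointwise, and $S_x(2R+\kappa)$ is finite.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ such that, for every unit vector $n\in\mathbb R^d$ and every real $b$, the set $\{\xi\in S^{d-1}:|\langle \xi,n\rangle-b|\leqslant\eta\}$ has normalised measure less than $1/d$. Put $\kappa=-\ln\eta$ and $s=R+\kappa$, so that $\eta\sinh s\geqslant\sinh R$.

Use the hyperboloid model, with the centre of the ball at $(1,0)$, and let $p_\xi=(\cosh s,\xi\sinh s)$. A hyperplane $P$ has a unit normal $(n_0,n)$ with $|n|\geqslant 1$, and
$$\sinh\dist(p_\xi,P)=|\langle\xi,n\rangle\sinh s-n_0\cosh s|.$$
Given $d$ hyperplanes, we can therefore choose $\xi$ so that $p_\xi$ is at distance more than $R$ from each of them. A point of $X\cap B(p_\xi,R)$ lies in the given ball and on none of the hyperplanes. The final assertions follow because the fixed points of a nontrivial isometry lie in a hyperplane.
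\end{proof}

\section{Proofs of the upper bounds}

We first let $d=2$ and assume that $X$ is $2R$-isometric. Fix $x\in X$. For $t\geqslant 2R$ the $t$-cluster at $x$ is finite and contains a point other than $x$, so $S_x(t)$ is finite. Let $M(t)$ be the order of its rotation subgroup.

\begin{claim}
\label{claim: order}
We have $M(2R)\leqslant 2\pi\cosh R$.
\end{claim}

We may assume that $M=M(2R)\geqslant 2$. Let $y\in X\setminus\{x\}$ be nearest to $x$, at distance $r\leqslant 2R$. Since $X$ is $2R$-isometric, $r$ is the least distance between two points of $X$. The rotation through $2\pi/M$ about $x$ takes $y$ to another point of $X$, so $\sinh(r/2)\leqslant\sinh r\,\sin(\pi/M)$. This gives $1\leqslant 2\cosh(r/2)\sin(\pi/M)\leqslant 2\pi(\cosh R)/M$, as required.

Set
$$h(M)=\ln\left(2+\frac{3e^{2R}}{M^2}\right)\leqslant\ln 5+2\max\{0,R-\ln M\}.$$

\begin{claim}
\label{claim: step}
Let $t\geqslant 2R$ and suppose that $X$ is $t$-isometric. Then $(*)$ holds with $t'=t+h(M(t))$.
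\end{claim}

Write $M=M(t)$. Let $y,z\in X$ with $0<a=\dist(y,z)\leqslant 2R$, and let $g$ respect $X$ on $B(y,t')$. Let $\Sigma$ be the sector of $B(z,t)$ formed by the directions at $z$ within angle $\pi/M$ of the direction of $y$. For $w\in\Sigma$, at distance $b$ from $z$ and at angle $\theta$, the cosine rule gives
$$\cosh\dist(y,w)=\cosh(a-b)+2\sinh a\sinh b\sin^2\frac{\theta}{2}\leqslant e^t+\frac{\pi^2e^{2R+t}}{8M^2}.$$
Hence $\dist(y,w)\leqslant t+h(M)$, and $g$ respects $X$ on $\Sigma$. In particular $gz\in X$.

Every point of $B(z,t)$ has the form $\sigma w$, where $w\in\Sigma$ and $\sigma$ is a rotation in $S_z(t)$. Now $g\sigma g^{-1}$ is a rotation about $gz$ of order dividing $M$, so it lies in $S_{gz}(t)$. Therefore
$$\sigma w\in X\iff w\in X\iff gw\in X\iff g\sigma w\in X,$$
which proves the claim.

\begin{claim}
\label{claim: upper}
If $X$ is $(R^2/\ln 2+9R+8)$-isometric, then $X$ is regular. If $M(2R)=1$, it is enough that $X$ be $(6R+4)$-isometric.
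\end{claim}

Define $t_0=2R$, $M_i=M(t_i)$ and $t_{i+1}=t_i+h(M_i)$. Let $n$ be least such that $S_x(t_n)=S_x(t_{n+1})$. By Lemma~\ref{lem: criterion} and Claim~\ref{claim: step}, $X$ is regular provided that it is $t_{n+1}$-isometric.

Each $M_{i+1}$ divides $M_i$. For $i<n$, equality means that $S_x(t_i)$ contains reflections and $S_x(t_{i+1})$ does not, and this happens at most once. After one term is discarded if necessary, the numbers $M_0,\ldots,M_n$ are therefore distinct, and in increasing order they are at least $1,2,4,\ldots$. Put $J=\lfloor\log_2(2\pi\cosh R)\rfloor$. Since $h$ is decreasing, Claim~\ref{claim: order} gives
\begin{align*}
t_{n+1}&\leqslant 2R+h(1)+\sum_{j=0}^{J}h(2^j)
\leqslant 4R+(J+2)\ln 5+2\sum_{j\geqslant 0}\max\{0,R-j\ln 2\}\\
&\leqslant\frac{R^2}{\ln 2}+6R+(J+2)\ln 5\leqslant\frac{R^2}{\ln 2}+9R+8.
\end{align*}
If $M_0=1$, then $n\leqslant 1$ and $t_{n+1}\leqslant 2R+2h(1)\leqslant 6R+4$. This proves the claim, and with it the upper bound in Theorem~\ref{thm: main}.

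\medskip

We turn to Theorem~\ref{thm: all d}. Let $d\geqslant 2$ and $R\geqslant 1$, and set
$$D=2R+\kappa,\qquad T=3D+1,\qquad\delta=e^{-4D}/100.$$
Regard isometries as linear maps of Minkowski space. For $y\in\HH^d$, changing the sign of the form on the line spanned by $y$ gives a Euclidean inner product. Let $\|\cdot\|_y$ be its operator norm. An isometry that fixes $y$ is orthogonal for this inner product, and $\|g\|_y=e^{\dist(y,gy)}$ for every isometry $g$. It follows that $\dist(y,gy)\leqslant\|g-1\|_y$ and that $\|A\|_y\leqslant e^{2\dist(y,z)}\|A\|_z$ for every linear map $A$.

\begin{claim}
\label{claim: small}
If $X$ is $T$-isometric and $1\neq g\in S_x(T)$, then $\|g-1\|_x>\delta$.
\end{claim}

Suppose otherwise. Then for each $y\in X\cap B(x,D)$ there is $g_y\in S_y(T)$ with $0<\|g_y-1\|_y\leqslant\delta$. We show that these elements commute.

Fix $y,z\in X\cap B(x,D)$ and use the norm at $y$. Put $g=g_y$, $c_0=g_z$, $c_{n+1}=gc_ng^{-1}c_n^{-1}$ and $\epsilon_n=\|c_n-1\|$. Both $\|g-1\|$ and $\epsilon_0$ are at most $1/100$. Inductively
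$$\epsilon_{n+1}\leqslant 2\|g-1\|\,\epsilon_n\,\|c_n^{-1}\|\leqslant\epsilon_n/2.$$
The isometry $c_0$ respects $X$ on $B(y,D+1)$. Suppose that $c_n$ respects $X$ on $B(y,r)$, where $r\leqslant D+1$. Then so does $gc_ng^{-1}$, because $g\in S_y(T)$ and $r+\epsilon_n\leqslant T$. Also $c_n^{-1}$ maps $B(y,r-\epsilon_n)$ into $B(y,r)$ and respects $X$ on the smaller ball. Hence $c_{n+1}$ respects $X$ on $B(y,r-\epsilon_n)$. As $\sum\epsilon_n<1$, every $c_n$ respects $X$ on $B(y,D)$. Since $c_n\to 1$ and $X$ is discrete, $c_n$ fixes $X\cap B(y,D)$ pointwise for large $n$. Then $c_n=1$ by Lemma~\ref{lem: hyperplanes}.

Suppose that $c_{n+1}$ commutes with $g$. Then $c_ngc_n^{-1}$ commutes with $g$. Let $P$ be the orthogonal projection onto a complex eigenspace of $g$ and let $P'=c_nPc_n^{-1}$. The idempotents $P$ and $P'$ commute, so $(P-P')^3=P-P'$. On the other hand $\|P-P'\|\leqslant 2\epsilon_n\|c_n^{-1}\|<1$. Thus $P=P'$ for every such $P$, and $c_n$ commutes with $g$. By downward induction, $g_z$ commutes with $g_y$.

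The elements $g_y$ have finite order by Lemma~\ref{lem: hyperplanes}. So they generate a finite abelian group, which fixes some point $o$. Decompose the tangent space at $o$ into an orthogonal sum of irreducible summands. On each summand, an element of the group either acts trivially or fixes no nonzero vector. For each summand choose a hyperplane through $o$ whose tangent space contains all the other summands. Every $y\in X\cap B(x,D)$ is fixed by $g_y\neq 1$, and so lies on one of these at most $d$ hyperplanes. This contradicts Lemma~\ref{lem: hyperplanes} and proves the claim.

If $X$ is $T$-isometric, then distinct elements of $S_x(T)$ are more than $\delta$ apart in the unit ball of a normed space of dimension $(d+1)^2$. Comparing volumes gives $|S_x(T)|\leqslant(1+2/\delta)^{(d+1)^2}$, so $\log_2|S_x(T)|=O_d(R)$. For some $i\leqslant\log_2|S_x(T)|$ we have $S_x(T+2Ri)=S_x(T+2R(i+1))$. By Lemma~\ref{lem: criterion}, $X$ is regular if it is $(T+2R(i+1))$-isometric. This completes the proof of Theorem~\ref{thm: all d}.

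\section{Examples}

In this section we prove the following result. The letter $C$ denotes positive absolute constants, which may differ between occurrences.

\begin{theorem}
\label{thm: examples}
For every sufficiently large integer $k$ there is a Delone set in $\HH^2$ that has covering radius at most $k\ln 2+C$, is $(k^2\ln 2-Ck)$-isometric, and consists of exactly two orbits of its symmetry group.
\end{theorem}

Given a large $R$, the choice $k=\lfloor(R-C)/\ln 2\rfloor$ yields $\rho_2(R)\geqslant R^2/\ln 2-O(R)$. So Theorem~\ref{thm: main} follows from Theorem~\ref{thm: examples} and Claim~\ref{claim: upper}.

\subsection*{The states}

Let $k\geqslant 4$, $m=2^k$ and $\Omega=\ZZ/m\ZZ\times\{0,1\}$. We call the elements of $\Omega$ \emph{states}. The \emph{digits} of $\omega=(u,e)$ are the binary digits $\omega_0,\ldots,\omega_{k-1}$ of $u=\sum\omega_i2^i$, together with $\omega_k=e$. The \emph{colour} of $\omega$ is $\omega_1$. The \emph{valuation} $v(\omega)$ is the $2$-adic valuation of $u$, taken to be $k$ when $u=0$. The \emph{agreement} $\alpha(\omega,\omega')$ is the least index at which the digits of $\omega$ and $\omega'$ differ, or $\infty$ if $\omega=\omega'$.

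Define $\beta:\Omega\to\Omega$ as follows, where $v=v(\omega)$.
\begin{itemize}
\item If $v\leqslant k-2$ and $\omega_{v+2}=1$, then $\beta$ changes the digit $\omega_{v+1}$.
\item If $v=k$, then $\beta$ changes the digit $\omega_k$.
\item Otherwise $\beta$ fixes $\omega$.
\end{itemize}
Then $\beta$ is an involution that preserves valuations. For each $e$, the first coordinate of $\beta(u,e)$ runs once through $\ZZ/m\ZZ$ as $u$ does.

A \emph{jump} is an application of $\beta$. A \emph{shift of size at most $W$} is a map $(u,e)\mapsto(\pm u+w,e)$, where $w$ is an integer and $|w|\leqslant W$. Jumps and shifts are called \emph{moves}. The inverse of a move is a move of the same kind and size, and shifts preserve agreement.

\begin{lemma}
\label{lem: agreement}
Let $\omega,\omega'\in\Omega$ and $2\leqslant j\leqslant k$.
\begin{enumerate}
\item If $\alpha(\omega,\omega')\geqslant j$ and $\alpha(\beta\omega,\beta\omega')<j$, then $v(\omega)=j-2$.
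\item If $\omega\neq\omega'$, then some sequence of jumps and translations $(u,e)\mapsto(u+w,e)$ takes $\omega$ and $\omega'$ to states of different colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha(\omega,\omega')\geqslant j$. If $v(\omega)\geqslant j-1$, then also $v(\omega')\geqslant j-1$, and $\beta$ changes no digit of index less than $j$ in either state. If $v=v(\omega)<j-2$, then $v(\omega')=v$ and $\omega_{v+2}=\omega'_{v+2}$, so $\beta$ makes the same change in both states. This proves (1).

For (2), let $i=\alpha(\omega,\omega')$. If $i\geqslant 2$, translate so that both states have valuation $i-2$. A jump then changes the digit of index $i-1$ in exactly one of them, and the agreement becomes $i-1$. Repeating this we reach agreement $1$, where the colours differ. If $i=0$, translate so that the two first coordinates are congruent to $1$ and $2$ modulo $4$, in some order.
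\end{proof}

The next lemma says that jumps are of little help in changing a large valuation.

\begin{lemma}
\label{lem: moves}
For each $\varepsilon>0$ there is a constant $K_\varepsilon$, independent of $k$, with the following property. Let $W\geqslant 1$. Suppose that $p$ moves, in which all shifts have size at most $W$, lead from a state of valuation greater than $l$ to a state of valuation $l$. Then $2^l\leqslant K_\varepsilon We^{\varepsilon p}$.
\end{lemma}

\begin{proof}
For $i\leqslant k-1$ and $\omega=(u,e)$, let $|\omega|_i$ be the distance from $u$ to $2^{i+1}\ZZ$. This is $0$ if $v(\omega)>i$, it is $2^i$ if $v(\omega)=i$, and it is at least $2^{v(\omega)}$ if $v(\omega)<i$. A shift changes $|\omega|_i$ by at most $W$. A jump leaves it unchanged if $v(\omega)\geqslant i$, and otherwise changes it by at most $2^{v(\omega)+1}\leqslant 2|\omega|_i$. Consequently, if two states of the sequence are at most $a$ moves apart and have different valuations, then the smaller valuation $i$ satisfies $2^i\leqslant 3^aW$.

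Choose a positive integer $a$ with $(2a+1)^{2/a}\leqslant e^\varepsilon$, and put $H=3^aW$. Call a state \emph{high} if $2^{v(\omega)}>H$. Divide the sequence into $\lceil p/a\rceil$ blocks of at most $a$ moves. By the previous paragraph, all high states in one block have the same valuation.

Consider a block that starts at $\omega$, and put $y=\max\{|\omega|_l,H\}$. Call a move \emph{large} if it is a jump from a high state of valuation less than $l$. Any other move changes $|\cdot|_l$ by at most $2H\leqslant 2y$. If the block has a large move, then $|\cdot|_l\leqslant(2a+1)y$ just before the first one, so the common valuation $v$ of the high states satisfies $2^v\leqslant(2a+1)y$. In either case every move of the block changes $|\cdot|_l$ by at most $2(2a+1)y$. At the end of the block we therefore have $|\cdot|_l\leqslant(2a+1)^2y$.

The value of $|\cdot|_l$ starts at $0$ and finishes at $2^l$. Hence
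$$2^l\leqslant H(2a+1)^{2\lceil p/a\rceil}\leqslant 3^a(2a+1)^2We^{\varepsilon p},$$
as required.
\end{proof}

\subsection*{The tiling}

Let $Q$ be a regular quadrilateral in $\HH^2$ with angles $\pi/(2m)$. Label its sides $1,2,3,4$ in cyclic order, and name its corners $41$, $12$, $23$ and $34$ after the sides that meet there. Let $s_i$ be the half-turn about the midpoint of side $i$. By Poincar\'e's polygon theorem \cite[\S 9.8]{Beardon}, these half-turns generate the group
$$\Lambda=\langle s_1,s_2,s_3,s_4\mid s_1^2=s_2^2=s_3^2=s_4^2=(s_1s_2s_3s_4)^m=1\rangle,$$
which acts simply transitively on the faces of the regular tiling $\{4,4m\}$. The labels of sides and corners are carried to all faces by $\Lambda$. The faces $gQ$ and $gs_iQ$ share their side $i$. On turning around a vertex, one crosses edges whose labels are $1,2,3,4,1,2,\ldots$, or the reverse.

Let $\Lambda$ act on $\Omega$ on the right by
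$$(u,e)\cdot s_1=(-u,e),\qquad(u,e)\cdot s_2=(1-u,e),\qquad\omega\cdot s_3=\omega\cdot s_4=\beta\omega.$$
This is an action, because $s_1s_2s_3s_4$ acts as $(u,e)\mapsto(u+1,e)$. Give the face $gQ$ the state $f(gQ)=(0,0)\cdot g$, and the colour of that state. Crossing an edge with label $i$ applies $s_i$ to the state. We record two consequences.

\begin{itemize}
\item[(A)] Each vertex has a \emph{type} $e\in\{0,1\}$ such that the faces which meet it in the corners $41$, $12$, $23$ and $34$ have states $(u,e)$, $(-u,e)$, $(u+1,e)$ and $\beta(u+1,e)$ respectively, with $u$ running once through $\ZZ/m\ZZ$. So each kind of corner occurs there $m/2$ times in each colour.
\item[(B)] A turn around a vertex that crosses $n$ edges acts on states as at most one jump, then a shift of size at most $n$, then at most one jump. This is because consecutive crossings labelled $3$ and $4$ cancel.
\end{itemize}

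The side length $\ell$, the circumradius $R_0$ and the inradius $r_0$ of $Q$ satisfy
$$\cosh\frac{\ell}{2}=\frac{1}{\sqrt2\sin(\pi/4m)},\qquad\cosh R_0=\cot\frac{\pi}{4m},\qquad\cosh r_0=\sqrt2\cos\frac{\pi}{4m}.$$
So $\ell/2$ and $R_0$ are both $k\ln 2+O(1)$, and $r_0$ is bounded away from $0$. The discs of radius $\ell/2$ about the vertices are inscribed in the faces of the dual tiling. They meet only at the midpoints of the edges. Put $\tau=\ell/2-1$, and call a point \emph{thick} if its distance from every vertex is at least $\tau$. The centres of the faces are thick.

\begin{lemma}
\label{lem: itinerary}
Let $p$ and $q$ be thick points in faces $F$ and $F'$, and let $\lambda=\dist(p,q)$. Then there are a number $\mu\in[0,\lambda]$, faces $F=F_0,\ldots,F_N=F'$, and thick points $p_i\in F_i$ lying in order on the segment $[p,q]$, such that the following hold:
\begin{enumerate}
\item $N\leqslant C(\mu+1)$;
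\item each $F_i$ is reached from $F_{i-1}$ by a turn around a common vertex that crosses at most $Ce^{(\lambda-\mu)/2}$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A thick point of a face lies at distance between $\tau$ and $R_0$ from some vertex of that face. Using polar coordinates at this vertex, we see that the point is within $R_0-\tau+(\pi/4m)\sinh R_0\leqslant C$ of the centre of the face. The centres of distinct faces are at least $2r_0$ apart. So a segment of length $\mu'$ that consists of thick points meets at most $C(\mu'+1)$ faces. Such a segment contains no vertex, and meets each face in an interval. We can therefore follow it, from any face containing its first point to any face containing its last, by at most $C(\mu'+1)$ crossings of single edges.

The open discs of radius $\tau$ about the vertices meet $[p,q]$ in disjoint chords. The rest of $[p,q]$ is a union of thick segments; let $\mu$ be their total length. Distinct discs are at least $2$ apart, so there are at most $\mu/2+2$ thick segments.

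Consider a chord of length $\sigma\leqslant\lambda-\mu$ in the disc about a vertex $x$, subtending an angle $\theta\leqslant\pi$ at $x$. The faces that contain its ends have $x$ as a vertex. Since $\sinh(\sigma/2)=\sinh\tau\sin(\theta/2)$ and $\sinh\tau\geqslant m/C$, we have $\theta\leqslant Ce^{\sigma/2}/m$. So these faces are joined by a turn around $x$ that crosses at most $2m\theta/\pi+2\leqslant Ce^{\sigma/2}$ edges. We obtain the lemma by using one such turn for each chord and single crossings along the thick segments.
\end{proof}

\begin{claim}
\label{claim: separation}
Let $p\in F$ and $q\in F'$ be thick points, and suppose that $v(f(F))>v(f(F'))=l$. Then $\dist(p,q)\geqslant 2l\ln 2-C$.
\end{claim}

Let $C_1\geqslant 1$ be a constant for which Lemma~\ref{lem: itinerary} holds. By that lemma and (B), the state $f(F')$ is obtained from $f(F)$ by at most $3C_1(\mu+1)$ moves, with shifts of size at most $C_1e^{(\lambda-\mu)/2}$. Lemma~\ref{lem: moves} with $\varepsilon=1/(6C_1)$ gives
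$$2^l\leqslant K_\varepsilon C_1e^{(\lambda-\mu)/2}e^{(\mu+1)/2}\leqslant Ce^{\lambda/2},$$
and the claim follows.

\begin{claim}
\label{claim: colours}
There is a number $L=k^2\ln 2-Ck$ such that, for any vertices $x$ and $x'$, some $\gamma\in\Lambda$ takes $x$ to $x'$ and preserves the colour of every face that meets $B(x,L)$. If $x$ and $x'$ have the same type, then $\gamma$ can be chosen to preserve all colours.
\end{claim}

By (A) there are faces $F$ and $F'$ that have their corners $41$ at $x$ and $x'$, and whose states have first coordinate $0$. Choose $\gamma\in\Lambda$ with $\gamma F=F'$, so that $\gamma x=x'$. For a face $E$ put $\alpha(E)=\alpha(f(E),f(\gamma E))$. When $E$ is moved across an edge, the same move is applied to $f(E)$ and to $f(\gamma E)$. If the types are equal, then $f(F)=f(F')$, and so $\gamma$ preserves all states.

In general $\alpha(F)\geqslant k$. Every face at $x$ is reached from $F$ by a shift and at most one jump. Applying Lemma~\ref{lem: agreement}(1) with $j=k$ and with $j=k-1$, we see that $\alpha\geqslant k-1$ on all faces at $x$.

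Suppose that $E$ and $\gamma E$ have different colours, so that $\alpha(E)<2$. Let $q$ be the centre of $E$, and let $p$ be the point of $[x,q]$ at distance $\tau$ from $x$. Then $p$ is thick and lies in a face $F_0$ at $x$. Lemma~\ref{lem: itinerary} gives faces $F_0,\ldots,F_N=E$ and points $p_i$, and (B) gives a corresponding sequence of moves. Each jump in this sequence begins or ends at one of the states $f(F_i)$.

For $2\leqslant j\leqslant k-1$, consider the first move after which the agreement is less than $j$. This move is a jump, and by Lemma~\ref{lem: agreement}(1) it is made at valuation $j-2$. Since jumps preserve valuations, we obtain indices
$$i(k-1)\leqslant i(k-2)\leqslant\cdots\leqslant i(2)\qquad\text{with}\qquad v(f(F_{i(j)}))=j-2.$$
The points $p_{i(j)}$ lie in this order on a geodesic. So Claim~\ref{claim: separation} gives
$$\dist(x,q)\geqslant\sum_{j=3}^{k-1}\dist(p_{i(j)},p_{i(j-1)})\geqslant\sum_{j=3}^{k-1}\bigl(2(j-3)\ln 2-C\bigr)\geqslant k^2\ln 2-Ck.$$
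Every point of $E$ is within $R_0\leqslant Ck$ of $q$, and the claim follows.

\subsection*{The deformation}

We now make the labels and colours visible. Assume that $k$ is large enough that $L>1$, and let $\varepsilon>0$ be small in terms of $k$. We use two convex quadrilaterals $Q_0$ and $Q_1$, with sides labelled as in $Q$, that have the following properties.
\begin{itemize}
\item[(i)] Side $i$ has the same length $\ell_i$ in $Q_0$ and in $Q_1$, and $\ell_1,\ldots,\ell_4$ are distinct.
\item[(ii)] No isometry from $Q_0$ to $Q_1$ preserves labels.
\item[(iii)] The eight angles of $Q_0$ and $Q_1$ add up to $4\pi/m$.
\item[(iv)] There are $(1+\varepsilon)$-bi-Lipschitz homeomorphisms $\varphi_c:Q\to Q_c$ that map each side, at constant speed, to the side with the same label.
\end{itemize}

To find them, note that a quadrilateral close to $Q$ is determined by its four sides and one specified diagonal, and that these five lengths can be varied freely. For $|s|\leqslant s_0$, take the regular quadrilateral of side $\ell+s$. Increase side $i$ by $i\eta$ and the diagonal by $c\eta$, where $c\in\{0,1\}$, and call the result $Q_c$. For $\eta>0$, conditions (i) and (ii) hold. For $\eta=0$, the sum in (iii) is strictly decreasing in $s$ and equals $4\pi/m$ at $s=0$. So for small $\eta>0$ the intermediate value theorem gives $s\in(-s_0,s_0)$ for which (iii) holds. Finally, if $s_0$ and $\eta$ are small enough, we obtain the maps in (iv) by placing $Q_c$ close to $Q$ and coning the maps of the sides from the centre of $Q$.

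Give the plane a new path metric by making each face $gQ$ of colour $c$ a copy of $Q_c$, using $\varphi_cg^{-1}$. Call the resulting surface $Y$. The metrics on the faces agree along the edges by (i) and (iv). By (A) and (iii), the total angle at every vertex is $(m/2)(4\pi/m)=2\pi$. So $Y$ is a hyperbolic surface without singularities. It is $(1+\varepsilon)$-bi-Lipschitz to $\HH^2$, and therefore complete and simply connected. Hence $Y$ is isometric to $\HH^2$. Let $X\subseteq Y$ be the set of vertices. It is a Delone set with covering radius at most $(1+\varepsilon)R_0\leqslant k\ln 2+C$.

\begin{claim}
\label{claim: isometric}
The set $X$ is $(L-1)$-isometric.
\end{claim}

Let $x,x'\in X$ and take $\gamma$ as in Claim~\ref{claim: colours}. Then $\gamma$ is a homeomorphism of $Y$ with $\gamma X=X$, and it is isometric on every face whose colour it preserves. So it is a local isometry on the open ball of $Y$ with centre $x$ and radius $L/(1+\varepsilon)$. We may assume that this radius exceeds $L-1$. A local isometry of an open ball of $\HH^2$ into $\HH^2$ extends to a global isometry. The extension takes $x$ to $x'$ and respects $X$ on the ball of radius $L-1$ about $x$.

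\begin{claim}
\label{claim: orbits}
The symmetry group of $X$ has exactly two orbits on $X$.
\end{claim}

Both types of vertex occur, since $(0,0)$ and $\beta(0,0)=(0,1)$ are states of faces. By Claim~\ref{claim: colours}, vertices of the same type lie in the same orbit.

In the regular tiling, the least distance between distinct nonadjacent vertices is greater than $\ell$. So for small $\varepsilon$ the edges of $Y$ are exactly the segments that join two points of $X$ at one of the distances $\ell_1,\ldots,\ell_4$. A symmetry $g$ of $X$ therefore permutes the edges and the faces. It preserves labels by (i) and colours by (ii). For every face $F$ and every $w\in\Lambda$, it follows that $f(F)\cdot w$ and $f(gF)\cdot w$ have the same colour. Jumps and translations are induced by elements of $\Lambda$, so Lemma~\ref{lem: agreement}(2) gives $f(gF)=f(F)$. Thus $g$ preserves types. This proves the claim and completes the proof of Theorem~\ref{thm: examples}.

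\begin{proof}[Proof of Corollary~\ref{cor: tilings}]
Let $X$ be as in Theorem~\ref{thm: examples}, with covering radius at most $R=k\ln 2+C$. We can take $k=2j+O(1)$ so that $X$ is $t$-isometric for $t=\max\{2R(j+1),6R+4\}$.

The Voronoi cells $V_x$, for $x\in X$, are compact convex polygons and form an edge-to-edge tiling. We have $V_x\subseteq B(x,R)$. So $V_x$, and the set of points of $X$ whose cells meet $V_x$, are determined by the $2R$-cluster at $x$. Hence the $j$th corona of $V_x$ is determined by the $2R(j+1)$-cluster at $x$, and the $j$th coronas are pairwise congruent. The points of $X$ are at least $1$ apart, so each cell has at most $|X\cap B(x,2R)|\leqslant Ce^{2R}=2^{O(j)}$ sides.

It remains to show that every symmetry of the tiling preserves $X$. Since $X$ is not regular, Claim~\ref{claim: upper} shows that $V_x$ is invariant under a nontrivial rotation about $x$. So $x$ is the centre of the unique smallest disc containing $V_x$. Thus the tiling and $X$ have the same symmetry group, and there are exactly two orbits on tiles.
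\end{proof}

\begin{remark}
The construction uses two features of dimension two: the groups $\Lambda$ contain rotations of order $m$ although their fundamental domains have diameter $O(\log m)$, and their tilings can be deformed. It does not extend as it stands to $d\geqslant 3$, where cocompact lattices are rigid. We do not know whether the quadratic bound of Theorem~\ref{thm: all d} has the correct order in those dimensions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baburin} Baburin, I.~A., Bouniaev, M., Dolbilin, N., Erokhovets, N.~Yu., Garber, A., Krivovichev, S.~V. and Schulte, E. On the origin of crystallinity: a lower bound for the regularity radius of Delone sets. Acta Cryst. A74 (2018), 616--629.

\bibitem{Beardon} Beardon, A.~F. The Geometry of Discrete Groups. Graduate Texts in Mathematics 91, Springer (1983).

\bibitem{Boroczky} B\"or\"oczky, K. G\"ombkit\"olt\'esek \'alland\'o g\"orb\"ulet\H{u} terekben I. Mat. Lapok 25 (1974), 265--306.

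\bibitem{DDSG} Delone, B.~N., Dolbilin, N.~P., Shtogrin, M.~I. and Galiulin, R.~V. A local criterion for regularity of a system of points. Dokl. Akad. Nauk SSSR 227 (1976), 19--21.

\bibitem{Dolbilin} Dolbilin, N. Delone sets: local identity and global symmetry. In: Discrete Geometry and Symmetry, Springer Proc. Math. Stat. 234 (2018), 109--125.

\bibitem{DF} Dolbilin, N. and Frettl\"oh, D. Properties of B\"or\"oczky tilings in high-dimensional hyperbolic spaces. European J. Combin. 31 (2010), 1181--1195.

\bibitem{DGLSS} Dolbilin, N., Garber, A., Leopold, U., Schulte, E. and Senechal, M. On the regularity radius of Delone sets in $\mathbb R^3$. Discrete Comput. Geom. 66 (2021), 996--1024.

\bibitem{DGSS} Dolbilin, N., Garber, A., Schulte, E. and Senechal, M. Bounds for the regularity radius of Delone sets. arXiv:2306.11127.

\bibitem{DS} Dolbilin, N. and Schattschneider, D. The local theorem for tilings. In: Quasicrystals and Discrete Geometry, Fields Inst. Monogr. 10, Amer. Math. Soc. (1998).

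\bibitem{Frobenius} Frobenius, G. \"Uber die unzerlegbaren diskreten Bewegungsgruppen. Sitzungsber. Preuss. Akad. Wiss. (1911), 654--665.

\bibitem{SD} Schattschneider, D. and Dolbilin, N. One corona is enough for the Euclidean plane. In: Quasicrystals and Discrete Geometry, Fields Inst. Monogr. 10, Amer. Math. Soc. (1998).

\end{thebibliography}
\end{document}
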